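\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\bH}{\mathbf H}
\newcommand{\bF}{\mathbf F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ric}{Ric}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

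\begin{document}
\title[The Gordon--Kerr Einstein Metrics]
{Short Proofs for the Gordon--Kerr \\ Homogeneous Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gordon and Kerr gave two constructions of Einstein solvmanifolds, and we simplify
the proofs of the main results on both. First, for their two-parameter family in
dimension ten, we separate the isometry classes with one $3\times3$ determinant and
obtain negative curvature from a completed square and the triangle inequality.
Secondly, we view their modifications of symmetric spaces as twists by an
involution. This yields the Einstein property with no special basis, and reduces
their uniqueness theorem to a statement about reflections of a plane.
\end{abstract}
\maketitle

\section*{Introduction}

The aim of this paper is to give short proofs of the main results of C.~Gordon and
M.~Kerr \cite{GK} on homogeneous Einstein manifolds of negative Ricci curvature.
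There are two. One is the existence of an explicit two-parameter family of
ten-dimensional Einstein solvmanifolds, with an open subfamily of negative sectional
curvature. The other is that the solvmanifolds ``associated'' with a non-compact
symmetric space are Einstein, and that a space of Type IV and rank greater than one
has exactly one non-symmetric associate. We prove both in full, as Theorem
\ref{family} and Theorems \ref{twist} and \ref{typeIV}. No result of \cite{GK} is
assumed. We use only the standard curvature formulas and the isometry criterion
recalled in Section 1, and the basic structure theory of symmetric spaces.

Sections 2 and 3 concern the ten-dimensional family. In \cite{GK}, its members are
distinguished by determining a centralizer, partly with computer algebra, and then
solving two extremal problems for angles between subspaces of $\so(6)$. We replace
these three lemmas by the determinant of a Hermitian $3\times3$ matrix. Negative
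curvature is deduced in \cite{GK} from two results in the thesis of S.~Leukert
\cite{L}. We prove it directly, with an explicit bound.

In Section 4 we turn to symmetric spaces. The arguments of \cite{GK} depend on a
special basis of root vectors, and much of the uniqueness proof there goes into
showing that the choice of basis is immaterial. We record only the involution that
the basis defines, and this step disappears.

Two supplements are not needed for the main results. Remark \ref{exact} gives the
exact isometry classes in the ten-dimensional family. Proposition \ref{criterion}
decides, for all irreducible spaces of higher rank at once, which twists are
symmetric. We do not revisit the remaining examples of \cite{GK}, namely the lists
in low dimensions and the finer properties of the individual Type III spaces.

Several ingredients come from earlier work. Theorem \ref{ec}, with essentially the
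proof below, appears in \cite{GK}, where it is credited to P.~Eberlein and
J.~Heber. Our determinant is a multiple of the classical Pfaffian form; C.~Will
\cite{Wi} used this form, and a quartic trace, to distinguish other algebras of the
same dimensions. Lemma \ref{square} contains Leukert's reduction as quoted in
\cite{GK}, and parallels the curvature formula for Damek--Ricci spaces \cite{BTV}.
Twisting by an involution is the device behind Cartan duality. From \cite{GK} we
keep the rotation of basis in Lemma \ref{estimate}, the cancellation of signs in
Theorem \ref{twist}, Lemma \ref{inner}(i), and the positively curved plane in
Theorem \ref{typeIV}. M.~Kerr \cite{K} later extended the construction, again with
a special basis. Y.~Nikolayevsky \cite[Theorem 6]{N} proved by invariant theory
that being the nilradical of an Einstein solvmanifold depends only on the
complexification. That deeper theorem also produces Einstein metrics from twisted
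nilradicals, but we do not need it.

\section{Preliminaries}

A \emph{solvmanifold} will mean a simply connected solvable Lie group $S$ with a
left-invariant metric. It is determined by its metric Lie algebra
$(\fs,\la\,,\ra)$. Isomorphisms and automorphisms of metric Lie algebras are
understood to be isometric.

\begin{notation}
We say that $\fs$ has \emph{Iwasawa type} if it is the orthogonal sum of its
nilradical $\fn$ and an abelian subalgebra $\fa$, the operators $\ad A$ with
$0\ne A\in\fa$ are symmetric and non-zero, and one of them is positive definite on
$\fn$. Define $H\in\fa$ by $\la H,A\ra=\tr\ad A$ for $A\in\fa$. Define symmetric
maps $U$ and $G$ on $\fs\times\fs$ by
\begin{align*}
2\la U(X,Y),Z\ra&=\la[Z,X],Y\ra+\la[Z,Y],X\ra,\\
G(X,Y)&=|U(X,Y)|^2-\la U(X,X),U(Y,Y)\ra .
\end{align*}
\end{notation}

The following is a case of a theorem of Gordon and Wilson \cite[Theorem 5.2]{GW}.

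\begin{proposition}\label{iso}
Solvmanifolds of Iwasawa type are isometric exactly when their metric Lie algebras
are isomorphic.
\end{proposition}

The connection is $\nabla_XY=\frac12[X,Y]+U(X,Y)$. Put
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $k(X,Y)=\la R(X,Y)Y,X\ra$, so that
$k(X,Y)$ is the sectional curvature when $X,Y$ are orthonormal. By
\cite[7.30]{Bes},
\begin{equation}\label{sect}
k(X,Y)=-\tfrac34|[X,Y]|^2-\tfrac12\la[X,[X,Y]],Y\ra
-\tfrac12\la[Y,[Y,X]],X\ra+G(X,Y).
\end{equation}
In Iwasawa type the Ricci formula \cite[7.38]{Bes} takes the following form
\cite[1.4]{Wo}. If $A\in\fa$, $X\in\fn$, and $\{E_i\}$ is an orthonormal basis of
$\fn$, then
\begin{equation}\label{ricci}
\begin{split}
\ric(A+X,A+X)={}&-\tr(\ad A)^2-\la[H,X],X\ra\\
&-\tfrac12\sum_i|[X,E_i]|^2+\tfrac14\sum_{i,l}\la[E_i,E_l],X\ra^2 .
\end{split}
\end{equation}

\section{Two-Step Nilradicals}

\begin{notation}\label{data}
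Let $\fv$ and $\fz$ be Euclidean spaces of dimensions $p$ and $q$, and let
$j:\fz\to\so(\fv)$ be linear. Make $\fn=\fv\oplus\fz$ a Lie algebra in which $\fz$
is central, $[\fv,\fv]\subset\fz$, and $\la[X,Y],Z\ra=\la j(Z)X,Y\ra$. Let
$\fs=\R A\oplus\fv\oplus\fz$ be the orthogonal sum, where $|A|=1$ and $\ad A$ is
$\frac12\Id$ on $\fv$ and $\Id$ on $\fz$.

An isomorphism between two such algebras preserves $\fn=[\fs,\fs]$, hence $A$,
hence $\fv$ and $\fz$. So by Proposition \ref{iso}, the maps $j$ and $j'$ give
isometric solvmanifolds if and only if there are orthogonal maps $\phi,\psi$ with
\begin{equation}\label{equiv}
j'(\psi Z)=\phi\, j(Z)\,\phi^{-1}\qquad(Z\in\fz).
\end{equation}
\end{notation}

\begin{theorem}\label{ec}
Let $\{Z_l\}$ be an orthonormal basis of $\fz$. The solvmanifold defined by $j$ is
Einstein if and only if
\[
-\tr j(Z)^2=p|Z|^2\quad(Z\in\fz)\qquad\text{and}\qquad\sum_l j(Z_l)^2=-q\Id .
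\]
The Einstein constant is then $-(\frac p4+q)$.
\end{theorem}

\begin{proof}
Here $H=(\frac p2+q)A$. By \eqref{ricci}, the value of the Ricci form on $aA+X+Z$ is
\[
-(\tfrac p4+q)a^2-(\tfrac p4+\tfrac q2)|X|^2-\tfrac12\sum_l|j(Z_l)X|^2
-(\tfrac p2+q)|Z|^2-\tfrac14\tr j(Z)^2 .
\]
Compare this with $-(\frac p4+q)(a^2+|X|^2+|Z|^2)$.
\end{proof}

\begin{lemma}\label{square}
Let $P=X+Z$ and $Q=Y+W$, with $X,Y\in\fv$ and $Z,W\in\fz$. Then
\begin{gather}
U(P,Q)=\bigl(\tfrac12\la X,Y\ra+\la Z,W\ra\bigr)A
-\tfrac12\bigl(j(Z)Y+j(W)X\bigr),\label{U}\\
k(aA+P,Q)=-\tfrac14a^2|Q|^2-\tfrac34|aW+[X,Y]|^2+G(P,Q).\label{k}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{U} is the definition of $U$ written out. Since $\ad A$ is
symmetric, $\nabla_A=0$. Since $[A,Q]=\frac12Y+W$ commutes with $Q$, we get
\[
R(A,Q)Q=-U(\tfrac12Y+W,Q)=-(\tfrac14|Y|^2+|W|^2)A+\tfrac34j(W)Y .
\]
Double brackets vanish in $\fn$, so $k(P,Q)=-\frac34|[X,Y]|^2+G(P,Q)$ by
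\eqref{sect}. Hence
\[
k(aA+P,Q)=-a^2(\tfrac14|Y|^2+|W|^2)-\tfrac32a\la W,[X,Y]\ra
-\tfrac34|[X,Y]|^2+G(P,Q),
\]
and completing the square gives \eqref{k}.
\end{proof}

\section{The Ten-Dimensional Family}

\begin{notation}
Given real numbers with $r^2+s^2+t^2=1$, put $w=(s+ir)/\sqrt2$. Take $\fv=\C^3$,
regarded as $\R^6$, and $\fz=\R^3$. Set
\[
j(z)=i\sqrt3\,L(z),\qquad
L(z)=\begin{pmatrix}
tz_1&wz_3&wz_2\\ \bar wz_3&tz_2&wz_1\\ \bar wz_2&\bar wz_1&tz_3
\end{pmatrix},
\]
and let $S(r,s,t)$ be the resulting solvmanifold. Under the identification
$(u,v)\mapsto u-iv$ of $\R^6$ with $\C^3$, the matrices $j(e_l)$ are the matrices
$D_l$ of \cite[Section 3]{GK}, so this is the family of Gordon and Kerr. Negating
$(r,s,t)$ amounts to negating $z$, so we regard the parameter as a point of $\R P^2$.
\end{notation}

\begin{theorem}\label{family}
The ten-dimensional solvmanifolds $S(r,s,t)$ have these properties.
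\begin{itemize}
\item[(i)] Each is Einstein, with constant $-\frac92$.
\item[(ii)] The sectional curvature of $S(1,0,0)$ is at most $-\frac1{16}$, and
$S(r,s,t)$ is negatively curved for all $(r,s,t)$ near $(1,0,0)$.
\item[(iii)] Each isometry class occurs for only finitely many points of $\R P^2$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{estimate}
In $S(1,0,0)$ we have $G(P,Q)\le-\frac1{16}$ for all orthonormal $P,Q\in\fn$.
\end{lemma}

\begin{proof}
After the change $z_2\mapsto-z_2$ we have $j(Z)X=\sqrt{3/2}\;Z\times X$, where the
cross product is extended complex linearly in $X$. Write $P=X+Z$ and $Q=Y+W$. Since
$-G(P,Q)$ is a sum of determinants of bilinear forms on the plane of $P$ and $Q$,
it is unchanged when we rotate this pair. We may therefore assume $X\perp Y$, and
then also $Z\perp W$.

Choose an oriented orthonormal basis of $\R^3$ in which $Z=\zeta e_1$ and
$W=\omega e_2$ with $\zeta,\omega\ge0$. Let $x_l,y_l\in\C$ be the coordinates of
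$X,Y$ in this basis. By \eqref{U}, $G(P,Q)=-\Pi+\frac38E$, where
$\Pi=(\frac12|X|^2+\zeta^2)(\frac12|Y|^2+\omega^2)\ge\frac14$ and
\begin{align*}
E&=|Z\times Y+W\times X|^2-4\la Z\times X,W\times Y\ra\\
&=|\zeta y_2-\omega x_1|^2+4\la\zeta y_1,\omega x_2\ra
+\omega^2|x_3|^2+\zeta^2|y_3|^2\\
&\le|\omega(-x_1,x_2,x_3,0)+\zeta(y_2,y_1,0,y_3)|^2\\
&\le(\omega|X|+\zeta|Y|)^2\le2\Pi .
\end{align*}
The three steps use $4\la u,v\ra\le|u+v|^2$, the triangle inequality, and
Cauchy--Schwarz. Thus $G(P,Q)\le-\frac14\Pi\le-\frac1{16}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
(i) The matrix $L(e_l)^2$ is diagonal with entries $t^2,|w|^2,|w|^2$, the entry
$t^2$ being in position $l$. Since $t^2+2|w|^2=1$, we have $\sum_lL(e_l)^2=\Id$.
Summing the squared moduli of the entries gives $\tr_\C L(z)^2=|z|^2$. These are
the conditions of Theorem \ref{ec} for $p=6$ and $q=3$.

(ii) Every plane in $\fs$ has an orthonormal basis $aA+P$, $Q$ with $P,Q\in\fn$.
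Then $P\perp Q$ and $a^2+|P|^2=1$. As $G$ is quadratic in $P$, equation \eqref{k}
and Lemma \ref{estimate} give
\[
k(aA+P,Q)\le-\tfrac14a^2-\tfrac1{16}|P|^2\le-\tfrac1{16}.
\]
The second assertion follows by continuity, the set of planes in $\fs$ being compact.

(iii) We have $\det_\R j(z)=27f(z)^2$, where
\begin{gather*}
f(z)=\det L(z)=b\,z_1z_2z_3-c\,(z_1^3+z_2^3+z_3^3),\\
b=t^3+\tfrac1{\sqrt2}\,s(1-t^2),\qquad c=\tfrac12\,t(1-t^2).
\end{gather*}
By \eqref{equiv}, the isometry class determines the polynomial $f$ up to sign and
an orthogonal change of variables. It therefore determines the numbers
\[
|\nabla\Delta f|^2=108c^2\qquad\text{and}\qquad
\sum_{l,m,n}(\partial_l\partial_m\partial_nf)^2=108c^2+6b^2,
\]
where $\nabla$ and $\Delta$ are the Euclidean gradient and Laplacian. Now $c^2$
leaves finitely many choices for $t$. If $t^2=1$, then $r=s=0$. Otherwise $b^2$
leaves at most two choices for $s$, and each gives at most two for $r$.
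\end{proof}

\begin{remark}\label{exact}
In fact $S(r',s',t')$ is isometric to $S(r,s,t)$ if and only if
$(r',s',t')=\pm(\pm r,s,t)$. For sufficiency, take $\phi$ to be complex conjugation
and $\psi=-\Id$ in \eqref{equiv}; this changes the sign of $r$.

For necessity, note that $f(-\frac16\nabla\Delta f)=c^3(b-3c)$ is another isometry
invariant, so $(b,c)$ is determined up to a common sign. Put $\delta=t^2-\frac13$.
For $l\ne m$, the matrix $L(e_l)L(e_m)$ has the pattern of a $3$-cycle, so its
square has trace zero. Hence
\[
\sum_{l,m}\tr_\R\bigl(j(e_l)j(e_m)\bigr)^2=54(t^4+2|w|^4)=18+81\delta^2 .
\]
This invariant and $4c^2=\frac4{27}-\delta^2+\delta^3$ determine $\delta$, so
$t'^2=t^2$. Negating $(r',s',t')$ if necessary, we may assume $(b',c')=(b,c)$. The
formulas for $b$ and $c$ then give $t'=t$ and $s'=s$.
\end{remark}

\section{Twists of Symmetric Spaces}

\begin{notation}\label{sigma}
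Let $\fs=\fa\oplus\fn$ be of Iwasawa type. By an \emph{involution} of $\fs$ we mean
a metric Lie algebra automorphism $\sigma$ which fixes $\fa$ pointwise and has
$\sigma^2=\Id$. Let $\fs_\pm$ be its $\pm1$-eigenspaces. The \emph{twist} of $\fs$
by $\sigma$ is the real subalgebra
\[
\fs^\sigma=\fs_+\oplus\sqrt{-1}\,\fs_-\subset\fs\otimes\C,
\]
with the inner product making $X_++X_-\mapsto X_++\sqrt{-1}\,X_-$ an isometry.
Through this map we may view $\fs^\sigma$ as the Euclidean space $\fs$ with its
bracket negated on $\fs_-\times\fs_-$ and otherwise unchanged. It is again of
Iwasawa type. We write $S^\sigma$ for its solvmanifold.
\end{notation}

Let $M$ be a symmetric space of non-compact type. We identify $M$ with the
solvmanifold of $\fs=\fa\oplus\fn$, where $\fg_0=\fk+\fa+\fn$ is an Iwasawa
decomposition of its isometry algebra. The algebra $\fn$ is the orthogonal sum of
the root spaces $\fn_\gamma$, and is generated by those with $\gamma$ simple. An
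involution commutes with $\ad\fa$, so it preserves every $\fn_\gamma$. See \cite{H}
for the structure theory.

Gordon and Kerr start from an orthonormal basis of $\fn$ consisting of root
vectors, such that the bracket of any two is a multiple of a basis vector and
$[X,Y]\perp[X,Y']$ for basis vectors with $Y\ne Y'$. They multiply some of these
vectors by $\sqrt{-1}$. If the new basis and $\fa$ span a subalgebra, its
solvmanifold is called \emph{associated} with $M$. Let $\fs_-$ be the span of the
vectors so multiplied, and $\fs_+$ its orthogonal complement. Closure under brackets
says that $[\fs_\pm,\fs_\pm]\subset\fs_+$ and $[\fs_+,\fs_-]\subset\fs_-$. Thus
\emph{every associated solvmanifold is a twist}, and the next theorem contains
\cite[Theorem 4.3]{GK}.

\begin{theorem}\label{twist}
For any $\fs$ of Iwasawa type and any involution $\sigma$, the algebras $\fs$ and
$\fs^\sigma$ have the same Ricci form. In particular, every twist of an irreducible
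symmetric space $M$ of non-compact type is Einstein, with the constant of $M$.
\end{theorem}

\begin{proof}
The map $\sigma$ is an isometric automorphism for both brackets, so $\fs_+$ and
$\fs_-$ are orthogonal for both Ricci forms. It suffices to compare the forms on an
eigenvector of $\sigma$. Use \eqref{ricci}, with the $E_i$ also eigenvectors. The
first two terms involve only the action of $\fa$, which is unchanged. In the two
sums, each bracket changes at most by a sign and is then squared.
\end{proof}

\begin{lemma}\label{inner}
Let $\sigma$ be an involution of the algebra $\fs$ of $M$.
\begin{itemize}
\item[(i)] If $\sigma$ is scalar on each simple root space, then
$\fs^\sigma\cong\fs$.
\item[(ii)] If $\phi$ is an automorphism of $\fs$ fixing $\fa$ pointwise, then
$\fs^{\phi\sigma\phi^{-1}}\cong\fs^\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), choose $A\in\fa$ so that, for each simple $\alpha$, we have
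$\alpha(A)\in\{0,1\}$ and $\sigma=(-1)^{\alpha(A)}$ on $\fn_\alpha$. Then
$\sigma=(-1)^{\gamma(A)}$ on every $\fn_\gamma$. The map which fixes $\fa$ and
multiplies $\fn_\gamma$ by $(\sqrt{-1})^{\gamma(A)}$ is the required isomorphism.
In (ii), the complexification of $\phi$ is one.
\end{proof}

Now let $M$ be irreducible of Type IV, so that $\fg_0$ is a complex simple Lie
algebra regarded as real. Its complex structure $J$ acts isometrically on $\fn$, and
each $\fn_\gamma$ is a complex line. A Weyl basis gives unit vectors
$X_\gamma\in\fn_\gamma$ with $[X_\alpha,X_\beta]=N_{\alpha,\beta}X_{\alpha+\beta}$,
where $N_{\alpha,\beta}$ is real, and is non-zero when $\alpha+\beta$ is a root.
Hence
\[
\kappa X_\gamma=X_\gamma,\qquad\kappa JX_\gamma=-JX_\gamma
\]
defines an involution. Its twist is spanned by $\fa$ and the vectors $X_\gamma$ and
$\sqrt{-1}\,JX_\gamma$. The basis $\{X_\gamma,JX_\gamma\}$ meets the requirements
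of Gordon and Kerr, so $S^\kappa$ is associated with $M$. The next theorem therefore
contains \cite[Theorem 4.7]{GK}.

\begin{theorem}\label{typeIV}
Let $M$ be irreducible of Type IV. If $M$ has rank one, every twist is isometric to
$M$. If the rank is greater than one, then $S^\kappa$ is not symmetric, and every
twist is isometric to $M$ or to $S^\kappa$.
\end{theorem}

\begin{proof}
In rank one $\fn$ is abelian, and twisting changes no bracket. Assume the rank is
greater than one.

On each plane $\fn_\alpha$, an involution $\sigma$ is either $\pm\Id$ or a
reflection. Accordingly $\sigma J=\epsilon_\alpha J\sigma$ on $\fn_\alpha$, with
$\epsilon_\alpha=1$ or $-1$. If $\alpha$ and $\beta$ are adjacent simple roots,
applying $\sigma$ to $[JX_\alpha,X_\beta]=[X_\alpha,JX_\beta]\ne0$ gives
$\epsilon_\alpha=\epsilon_\beta$. The Dynkin diagram is connected, so all simple
roots have the same sign.

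If this sign is $1$, then $S^\sigma$ is isometric to $M$ by Lemma \ref{inner}(i).
If it is $-1$, then for each simple $\alpha$ the reflection $\sigma$ fixes some
vector $e^{\vartheta_\alpha J}X_\alpha$. Choose $A\in\fa$ with
$\alpha(A)=\vartheta_\alpha$ for all simple $\alpha$. The automorphism
$\phi=\exp\ad(JA)$ fixes $\fa$ and rotates $\fn_\gamma$ through the angle
$\gamma(A)$. Thus $\sigma$ and $\phi\kappa\phi^{-1}$ agree on the simple root
spaces, hence everywhere. By Lemma \ref{inner}(ii), $S^\sigma$ is isometric to
$S^\kappa$.

Finally, the vectors $X_\gamma^\pm=(X_\gamma\pm\sqrt{-1}\,JX_\gamma)/\sqrt2$ span
two orthogonal commuting ideals of $\fs^\kappa$, one for each sign. Take
$X=X^+_\alpha$ and $Y=X^-_\beta$ with $\alpha,\beta$ adjacent simple roots. Then
$[X,Y]=U(X,Y)=0$, while $U(X,X)$ and $U(Y,Y)$ are the vectors of $\fa$ dual to
$\alpha$ and $\beta$. By \eqref{sect}, $k(X,Y)=-\la\alpha,\beta\ra>0$. A symmetric
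space of negative Ricci curvature has non-positive sectional curvature, so
$S^\kappa$ is not symmetric.
\end{proof}

This completes the proofs of the main results. We close with a supplement. For the
classical spaces of Type III, \cite{GK} shows that its examples are not symmetric
family by family, using explicit root vectors and bracket tables. One argument
covers every irreducible space.

\begin{proposition}\label{criterion}
Let $M$ be irreducible of rank greater than one. Then $S^\sigma$ is symmetric if
and only if $\sigma$ is scalar on each simple root space.
\end{proposition}

\begin{proof}
One direction is Lemma \ref{inner}(i). For the other, let $\theta$ be the Cartan
involution and $B$ the Killing form of $\fg_0$, and put $(X,Y)=-B(X,\theta Y)$. On
$\fn$ this is a multiple of the metric. For $X\in\fn_\alpha$ we have
$(\ad X)^*=-\ad\theta X$, and $[\theta X,X]$ is $(X,X)$ times the vector dual to
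$\alpha$. Hence
\begin{equation}\label{comm}
[(\ad X)^*,\ad X]=-(X,X)(\alpha,\gamma)\Id\quad\text{on }\fn_\gamma .
\end{equation}
Let $\alpha$ be simple, and let $V$ be the sum of the $\fn_\gamma$ with $\gamma$ not
a multiple of $\alpha$. Both $\ad X$ and $\ad\theta X$ preserve $V$. Writing
$T_X=\ad X|_V$, we conclude:
\begin{itemize}
\item[$(*)$] for $X\in\fn_\alpha$, the operator $[T_X^*,T_X]$ is scalar on each root
space in $V$.
\end{itemize}
This property refers only to the metric Lie algebra $\fs$, and it passes to
products of irreducible spaces. Suppose $S^\sigma$ is symmetric. It is of
non-compact type by Theorem \ref{twist}, so Proposition \ref{iso} shows that
$\fs^\sigma$ also satisfies $(*)$.

Suppose further that there are non-zero $X_\pm\in\fn_\alpha\cap\fs_\pm$. Let
$T_\pm=T_{X_\pm}$, computed in $\fs$, so that $\sigma T_\pm=\pm T_\pm\sigma$. In
$\fs^\sigma$, the vector $X_++X_-$ acts on $V$ by $T=T_++T_-\sigma$, and
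\[
[T^*,T]=[T_+^*,T_+]+[T_-^*,T_-]+C+C^*,\qquad
C=[T_+^*,T_-]\sigma=(\ad m)\sigma,
\]
where $m=(\ad X_+)^*X_-$. The element $m$ centralizes $\fa$, and is orthogonal to
$\fa$ because $X_+\perp X_-$. So $m\in\fk$ and $\ad m$ is skew. Since $\ad m$
anticommutes with $\sigma$ on $V$, the operator $C$ is symmetric and has trace zero
on each root space. Now $(*)$ for $\fs$ and $\fs^\sigma$ forces $C=0$; that is,
$[m,V]=0$.

Take a simple root $\beta$ adjacent to $\alpha$, and $0\ne Y\in\fn_\beta$. Then
$[[m,X_+],Y]=0$ by the Jacobi identity. But $\ad Y$ is injective on $\fn_\alpha$ by
\eqref{comm}, since $\beta-\alpha$ is not a root and $(\alpha,\beta)\ne0$. Hence
$[m,X_+]=0$, and $(m,m)=(X_-,[X_+,m])=0$. On the other hand, \eqref{comm} with
$\gamma=\alpha$ gives $(m,m)\ge(\alpha,\alpha)(X_+,X_+)(X_-,X_-)>0$. This is a
contradiction.
\end{proof}

\begin{example}
Any automorphism of $\fg_0$ of order two which commutes with $\theta$ and fixes
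$\fa$ pointwise restricts to an involution of $\fs$.

(i) For $\so(p,q)$, $\mathfrak{su}(p,q)$ and $\mathfrak{sp}(p,q)$ with
$2\le p\le q-2$, one simple root space is $\bF^{q-p}$, where $\bF=\R$, $\C$ or
$\bH$. Conjugate by a diagonal matrix which negates some, but not all, of the $q-p$
corresponding coordinates. These are the twists used in \cite{GK}.

(ii) Realize $\mathfrak{su}(p,q)$ by complex matrices, and $\mathfrak{sp}(p,q)$,
$\mathfrak{sl}(n,\bH)$ and $\so(n,\bH)$ by quaternionic ones, with $\fa$ real
diagonal and $\theta X=-\bar X^t$. The defining forms can be taken to have real
coefficients, apart from one entry $\mathbf i$ for $\so(n,\bH)$ with $n$ odd. In
rank greater than one, the $(1,2)$ entry parameterizes a simple root space. Apply
$x\mapsto\bar x$ to every entry in the complex case, and
$x\mapsto\mathbf i\,x\,\mathbf i^{-1}$ in the quaternionic cases.

In each case $\sigma$ is not scalar on the root space indicated. By Theorem
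\ref{twist} and Proposition \ref{criterion}, $S^\sigma$ is Einstein and not
symmetric.
\end{example}

\begin{thebibliography}{BTV}

\bibitem[BTV]{BTV} J. Berndt, F. Tricerri and L. Vanhecke, \emph{Generalized
Heisenberg Groups and Damek--Ricci Harmonic Spaces}, Lecture Notes in Math. 1598,
Springer, 1995.

\bibitem[Bes]{Bes} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem[GK]{GK} C. S. Gordon and M. M. Kerr, \emph{New homogeneous Einstein metrics
of negative Ricci curvature}, Ann. Global Anal. Geom. \textbf{19} (2001), 75--101;
arXiv:math/9908089.

\bibitem[GW]{GW} C. S. Gordon and E. N. Wilson, \emph{Isometry groups of Riemannian
solvmanifolds}, Trans. Amer. Math. Soc. \textbf{307} (1988), 245--269.

\bibitem[H]{H} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric
Spaces}, Academic Press, 1978.

\bibitem[K]{K} M. M. Kerr, \emph{New examples of non-symmetric Einstein
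solvmanifolds of negative Ricci curvature}, arXiv:1306.5203.

\bibitem[L]{L} S. Leukert, Ph.D. thesis, as cited in \cite{GK}.

\bibitem[N]{N} Y. Nikolayevsky, \emph{Einstein solvmanifolds and the pre-Einstein
derivation}, Trans. Amer. Math. Soc. \textbf{363} (2011), 3935--3958.

\bibitem[Wi]{Wi} C. Will, \emph{A curve of nilpotent Lie algebras which are not
Einstein nilradicals}, arXiv:0802.2544.

\bibitem[Wo]{Wo} T. H. Wolter, \emph{Einstein metrics on solvable groups}, Math. Z.
\textbf{206} (1991), 457--471.

\end{thebibliography}
\end{document}
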